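\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{motivation}[theorem]{Motivation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\WD}{\mathsf{WD}}
\newcommand{\UWD}{\mathsf{UWD}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\cp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Finite Presentation for Wiring Diagrams]{A Short Proof of the Finite Presentation Theorem\\ for Wiring Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
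Wiring diagrams record how the components of a system are connected, and they form an operad under substitution. Yau proved that this operad has a presentation with $8$ generators and $28$ relations.

We give a short, self-contained proof of his theorem. To each wiring diagram we assign one explicit word in the generators, built around a commuting product with one factor for each demand wire. Applying a generator to such a word gives another such word, and the theorem follows. The method also proves Yau's presentations for normal, strict, and undirected wiring diagrams.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{What is the Finite Presentation Theorem?}

A wiring diagram consists of some boxes and delay nodes inside a larger box, together with a function that tells each \emph{demand wire} which \emph{supply wire} feeds it. Rupel and Spivak \cite{rs} organized these diagrams into a colored operad $\WD$. It contains the operad $\WD_\bullet$ of \emph{normal} diagrams, which have no delay nodes, and the operad $\WD_0$ of \emph{strict} diagrams \cite{vsl}, in which the function is moreover a bijection. Spivak \cite{spivak13} introduced an undirected counterpart $\UWD$.

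The main theorem of Yau's monograph \cite[Theorem 5.2.11]{yau} has two parts. First, $8$ kinds of small diagrams generate $\WD$. Second, $28$ kinds of relations account for every equality between their composites. He proves corresponding theorems for the other three operads.

\subsection*{Purpose of this Article}

Our purpose is to give a simpler proof, for the same generators and relations. Yau factors a wiring diagram into five pieces, after classifying its wires by how they are used, and decomposes each piece separately. He then sorts an arbitrary word into a \emph{stratified} word. A diagram has many stratified words, so a further series of reductions is needed to compare them.

We replace these steps by one formula, \eqref{standard}, which reads as follows: make every supply wire available, connect each demand wire to its supplier, and hide the internal outputs. The point is to connect a wire \emph{without using up its supplier}. Such connections commute, so the formula involves no essential choices. It treats wasted wires, split wires, and feedback alike. What remains is to check that the elements given by this formula are closed under the generators. The only step with content is to move a single connection through the product, where it acts as a substitution.

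Several ingredients have precedents, although no result about presentations is quoted in the proofs.
\begin{enumerate}
\item From \cite{yau} we take, besides the statements, the expression for a hidden output (Section 3.2 there) and the idea of first gathering the input boxes and delay nodes into one box (Section 4.1 there).
\item Showing that a family of canonical forms is closed under the generators is a classical way to verify a presentation; see Lafont \cite{lafont} for circuits. Normal forms for networks with feedback appear in the work of C\u{a}z\u{a}nescu and \c{S}tef\u{a}nescu \cite{cs}.
\item Balco and Kurz \cite{bk} use named wires, with a product defined on disjoint sets of names, to simplify presentations of categories of finite sets. Our bookkeeping is of the same kind. Our connections behave like the explicit substitutions of \cite{accl} and the explicit fusions of \cite{gw}.
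\item Unary normal wiring diagrams are known to be dual to lenses \cite[Example 2.4]{spivak19}. Cospans of finite sets, which underlie $\UWD$, have a monoidal presentation by special commutative Frobenius monoids \cite{lack,fs}.
\end{enumerate}

\subsection*{Section Summaries}

Section \ref{sec:gen} recalls the generators and relations. Section \ref{sec:dec} gives the formula, and Section \ref{sec:pres} proves the main theorem and its normal and strict versions. Section \ref{sec:uwd} treats undirected diagrams. The table locates the results; numbers in \cite{yau} refer to the arXiv version.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}\hline
Operad & Generators & Relations & Here & In \cite{yau}\\ \hline
$\WD$ & 8 & 28 & Theorem \ref{thm:wd} & Theorem 5.2.11\\
$\WD_\bullet$ & 7 & 28 & Theorem \ref{thm:variants} & Theorem 5.3.7\\
$\WD_0$ & 4 & 8 & Theorem \ref{thm:variants} & Theorem 5.4.8\\
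$\UWD$ & 6 & 17 & Theorem \ref{thm:uwd} & Theorem 10.2.7\\ \hline
\end{tabular}
\end{center}

\section{Generators and Relations}\label{sec:gen}

This section restates Yau's presentation in a compact notation. Throughout, wires and delay nodes carry values in a fixed class $S$, and all maps preserve values.

\begin{definition}
A \emph{box} $X$ consists of finite sets $X^\inp$ of inputs and $X^\out$ of outputs, together called its \emph{wires}. An input is never identified with an output. A \emph{wiring diagram} with input boxes $X_1,\dots,X_n$ and output box $Y$ consists of a finite set $D$ of \emph{delay nodes}, taken up to bijection, and a \emph{supplier assignment}
\[
s\colon Y^\out\amalg\coprod_i X_i^\inp\amalg D\longrightarrow Y^\inp\amalg\coprod_i X_i^\out\amalg D
\qquad\text{with}\quad s(Y^\out)\cap Y^\inp=\varnothing .
\]
The domain consists of the \emph{demand wires} and the codomain of the \emph{supply wires}. The composite $\varphi\circ_i\psi$ has the delay nodes of both diagrams. Its suppliers are found by applying the two assignments alternately until the result is not a wire of $X_i$. These diagrams form the operad $\WD$ \cite{rs}.
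\end{definition}

We write $gp$ for $g\circ_1p$ when $g$ is unary, so words act from right to left. For binary $g$ we write $g(p,q)$ for $(g\circ_2q)\circ_1p$.

\begin{definition}
The eight kinds of \emph{generators} are as follows. The first four are:
\begin{itemize}
\item the \emph{empty diagram} $\epsilon$, with no input boxes, wires, or delay nodes;
\item the \emph{$1$-delay node} $\delta_d$, with no input boxes and one node $d$, placed between the only input and the only output of the output box;
\item the \emph{name change} $\tau_f$ along an isomorphism of boxes $f$, which is the unit $1$ if $f$ is an identity;
\item the \emph{$2$-cell} $\theta=\theta_{X,Y}$, which places $X$ and $Y$ side by side in $X\amalg Y$.
\end{itemize}
We call the other four \emph{letters}. A letter is unary and has no delay nodes. Its output box arises from its input box as in the table, and all other wires pass straight through.
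\begin{center}
\begin{tabular}{|ll|l|l|l|}\hline
Letter && Removes & Adds & Suppliers\\ \hline
$1$-loop & $\lambda_{a,b}$ & input $a$, output $b$ & & $s(a)=b$\\
in-split & $\sigma_{ab\to c}$ & inputs $a\ne b$ & input $c$ & $s(a)=s(b)=c$\\
out-split & $\sigma^{c\to ab}$ & output $c$ & outputs $a\ne b$ & $s(a)=s(b)=c$\\
$1$-wasted wire & $\omega_y$ & & input $y$ & \\ \hline
\end{tabular}
\end{center}
Both splits are symmetric in $a$ and $b$. The \emph{wires of} a word in the letters are those named in its symbols. The boxes are left implicit.
\end{definition}

\begin{convention}
As in \cite{yau}, the coproduct of disjoint boxes is their union, and the wire $c$ of a split may have any available name, including $a$ or $b$. A \emph{fresh} wire has a name not yet used in the calculation. We write $\tau_{a\to b}$ for the name change that renames only $a$, as $b$.
\end{convention}

\begin{definition}\label{def:rel}
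The $28$ \emph{elementary relations} are the following, numbered in the order of \cite[Section 3.3]{yau}. Here $\ell$ and $\ell'$ are letters.
\begin{description}
\item[Name changes (1--6)] $\tau_g\tau_f=\tau_{gf}$; $\theta(\tau_f,\tau_g)=\tau_{f\amalg g}\theta$; and $\ell'\tau_f=\tau_g\ell$ whenever renaming the input and output boxes of $\ell$ by $f$ and $g$ gives $\ell'$.
\item[$2$-cells (7--13)] $\theta(1,\epsilon)=1$; $\theta(\theta,1)=\theta(1,\theta)$; $\theta_{X,Y}\cdot(1\,2)=\theta_{Y,X}$; and $\theta(\ell,1)=\ell\theta$.
\item[Commutation (14--17, 21--23, 26--28)] $\ell\ell'=\ell'\ell$ if $\ell$ and $\ell'$ have no wire in common.
\item[The other five (20, 25, 24, 19, 18)] In this order, they are
\begin{align}
\sigma_{pc\to z}\,\sigma_{ab\to p}&=\sigma_{aq\to z}\,\sigma_{bc\to q},\tag{R1}\label{R1}\\
\sigma^{p\to ab}\,\sigma^{z\to pc}&=\sigma^{q\to bc}\,\sigma^{z\to aq},\tag{R2}\label{R2}\\
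\sigma_{yb\to b}\,\omega_y&=1,\tag{R3}\label{R3}\\
\lambda_{y,t}\,\omega_y\,\sigma^{b\to tb}&=1,\tag{R4}\label{R4}\\
\lambda_{c,z}\,\sigma_{ab\to c}&=\lambda_{b,q}\,\lambda_{a,p}\,\sigma^{z\to pq}.\tag{R5}\label{R5}
\end{align}
\end{description}
\end{definition}

\begin{definition}\label{def:P}
A \emph{simplex} is a formal iterated $\circ_i$-composite of generators. An \emph{elementary equivalence} rewrites part of a simplex by an elementary relation, or by an operad associativity or unity axiom applied to simplices. Rewriting by relation 9 exchanges the two branches at a $2$-cell, while the input boxes keep their labels.

Simplices with labeled input boxes, modulo finite sequences of elementary equivalences, form the operad $\sP$ presented by the generators and relations. Composing in $\WD$ defines an operad map $p\mapsto|p|$ from $\sP$ to $\WD$.
\end{definition}

We must show that this map is bijective. All equations between words below are equations in $\sP$. The first three groups of relations give the following rules, which we use freely.

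\begin{lemma}\label{lem:rules}\leavevmode
\begin{enumerate}
\item Suppose $u'$ arises from a word $u$ in the letters by an injective renaming of wires, which restricts to $f$ on the input box and to $g$ on the output box. Then $u'\tau_f=\tau_gu$. In particular, wires in neither box may be renamed without changing $u$.
\item Words in the letters with no wire in common commute.
\item For $p,q$ with disjoint output boxes put $p\otimes q=\theta(p,q)$. This product is associative, has unit $\epsilon$, and is commutative up to reordering the input boxes. A name change, or a letter with no wire in the other output box, can be pulled out of either factor.
\item For arbitrary $p,q$ we have $\theta(p,q)=\tau(\tau'p\otimes\tau''q)$ for some name changes $\tau,\tau',\tau''$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), apply relations 3--6, respectively the commutation relations, letter by letter. Statement (3) consists of relations 2 and 7--13, where 9 transfers a rule from one factor to the other. For (4), rename the two output boxes to make them disjoint, and use relations 1 and 2.
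\end{proof}

\subsection*{Summary of Section \ref{sec:gen}}
Twenty-three of the relations say that names are immaterial and that operations on separate wires do not interact. The others are \eqref{R1}--\eqref{R5}.

\section{Decomposition of Wiring Diagrams}\label{sec:dec}

In this section we lift each wiring diagram to a specific element of $\sP$.

\begin{motivation}
A $1$-loop removes the output it uses. We want operations that feed one wire from $b$ and leave $b$ in the output box, ready to be used again. There are three of them.
\begin{center}
\begin{tikzpicture}[scale=.8,thick,font=\small]
\foreach \x in {0,5.5,11} {\draw (\x,0) rectangle (\x+3,2); \draw (\x+1,.3) rectangle (\x+2,1.3);}
\draw[->] (2,.6) -- (3.4,.6); \draw[->] (2.2,.6) to[out=0,in=180] (3.4,1.3);
\node at (1.8,.6) {$b$}; \node at (3.65,.6) {$b$}; \node at (3.65,1.3) {$z$};
\node at (1.5,-.45) {$\cp zb$};
\draw[->] (5.1,.55) -- (6.5,.55); \draw[->] (5.7,.55) to[out=0,in=180] (6.5,1.05);
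\node at (4.9,.55) {$b$}; \node at (6.7,.55) {$b$}; \node at (6.7,1.05) {$a$};
\node at (7,-.45) {$[a,b]$, $b$ an input};
\draw[->] (13,.8) -- (14.4,.8);
\draw[->,rounded corners] (13.4,.8) -- (13.4,1.65) -- (11.5,1.65) -- (11.5,.8) -- (12,.8);
\node at (12.2,.8) {$a$}; \node at (12.8,.8) {$b$}; \node at (14.65,.8) {$b$};
\node at (12.5,-.45) {$[a,b]$, $b$ an output};
\end{tikzpicture}
\end{center}
\end{motivation}

\begin{definition}\label{def:conn}
For outputs $z,b$ put $\cp zb=\sigma^{b\to zb}$. For an input $a$ put
\[
[a,b]=\begin{cases}\sigma_{ab\to b}&\text{if $b$ is an input},\\
\lambda_{a,t}\,\cp tb&\text{if $b$ is an output, with $t$ fresh}.\end{cases}
\]
We call these \emph{connections}. The first entry is the \emph{demand} and the second the \emph{supply}. Thus $\cp zb$ adds $z$ to a box, $[a,b]$ removes $a$, and both keep $b$. An output $b$ is removed by
\[
e_b=\lambda_{y,b}\,\omega_y,\qquad\text{with $y$ fresh}.
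\]
By Lemma \ref{lem:rules}(1) the choices of $t$ and $y$ do not matter.
\end{definition}

\begin{lemma}\label{lem:conn}
Two connections commute if their demands differ and neither demand is the supply of the other. Moreover,
\begin{align}
\cp zy\cp yb&=\cp zb\cp yb,\label{copy}\\
[y,b]\,[a,y]&=[a,b]\,[y,b],\label{subst}\\
[y,b]\,\omega_y&=1,\label{cancel}\\
[a,y]\,\omega_y&=\tau_{a\to y},\label{renin}\\
e_b\cp zb&=\tau_{b\to z}.\label{renout}
\end{align}
\end{lemma}

\begin{proof}
If the two supplies differ, the connections have no wire in common. If they agree, the splits in the two connections commute by \eqref{R1} or \eqref{R2}, and a loop in one connection has no wire in common with the other.

Equation \eqref{copy} is an instance of \eqref{R2}. If $b$ is an input, \eqref{subst} is an instance of \eqref{R1}. If $b$ is an output, commutation, \eqref{R5}, \eqref{copy}, and commutation give in turn
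\begin{align*}
[y,b]\,[a,y]&=\lambda_{y,t}\,\sigma_{ay\to y}\,\cp tb
=\lambda_{y,t}\,\lambda_{a,t'}\,\cp{t'}t\cp tb\\
&=\lambda_{y,t}\,\lambda_{a,t'}\,\cp{t'}b\cp tb=[a,b]\,[y,b].
\end{align*}
Equation \eqref{cancel} is \eqref{R3} if $b$ is an input. If $b$ is an output, it is \eqref{R4} after one commutation. The same two relations give
\[
[a,y]\,\omega_y=\tau_{a\to y}\,\sigma_{ya\to a}\,\omega_y=\tau_{a\to y},
\qquad
e_b\cp zb=e_b\,\sigma^{z\to bz}\,\tau_{b\to z}=\tau_{b\to z}.\qedhere
\]
\end{proof}

\begin{definition}\label{def:standard}
Let $\psi$ be a wiring diagram with input boxes $X_1,\dots,X_n$, output box $Y$, and delay nodes $d_1,\dots,d_r$. Put
\[
\Theta=\tau_1\otimes\dots\otimes\tau_n\otimes\tau'_1\delta_{d_1}\otimes\dots\otimes\tau'_r\delta_{d_r},
\]
where $\tau_i$ and $\tau_j'$ give fresh names to all wires of $X_i$ and of the output box of $\delta_{d_j}$. The empty product is $\epsilon$. Let $B$ be the output box of $\Theta$. It is disjoint from $Y$, and the supplier assignment of $\psi$ becomes a map $s\colon Y^\out\cup B^\inp\to Y^\inp\cup B^\out$ with $s(Y^\out)\subseteq B^\out$. The \emph{standard presentation} of $\psi$ is
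\begin{equation}\label{standard}
N(\psi)=\underbrace{\prod_{b\in B^\out}e_b}_{E}\ \cdot\
\underbrace{\prod_{z\in Y^\out}\cp z{sz}\prod_{a\in B^\inp}[a,sa]}_{\Gamma}\ \cdot\
\underbrace{\prod_{y\in Y^\inp}\omega_y}_{\Omega}\ \cdot\ \Theta .
\end{equation}
An element of $\sP$ is \emph{standard} if it equals $N(\psi)$ for some $\psi$.
\end{definition}

\begin{proposition}\label{prop:standard}
The element $N(\psi)\in\sP$ depends only on $\psi$, and $|N(\psi)|=\psi$.
\end{proposition}

\begin{proof}
The output box of $\Omega\Theta$ consists of $B^\inp$ and all the supply wires. Each factor of $\Gamma$ gives one demand wire its prescribed supplier and keeps all the supply wires. Together these factors remove $B^\inp$ and add $Y^\out$. Finally $E$ removes $B^\out$, which leaves $Y$. So the word is defined and its composite is $\psi$.

The factors of $\Gamma$ commute by Lemma \ref{lem:conn}. Those of $E$, and those of $\Omega$, have no wires in common. By Lemma \ref{lem:rules}(3) the order of the delay nodes is irrelevant, and another choice of names replaces $\Theta$ by some $\tau\Theta$. It also replaces $u=E\Gamma\Omega$ by a renamed word $u'$, and $u'\tau=u$ by Lemma \ref{lem:rules}(1).
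\end{proof}

\subsection*{Summary of Section \ref{sec:dec}}
Formula \eqref{standard} defines a section $N$ of the map $\sP\to\WD$.

\section{Finite Presentation}\label{sec:pres}

To finish the proof we show that every element of $\sP$ is standard.

\begin{motivation}
Suppose an input $y$ of the output box supplies two internal inputs $a,a'$, and an internal output $b$ supplies the output $z$. Feed $z$ back into $y$:
\begin{align*}
\lambda_{y,z}\cdot e_b\cp zb[a,y][a',y]\,\omega_y
&=e_b\,[y,b]\,[a,y][a',y]\,\omega_y\\
&=e_b\,[a,b][a',b]\,[y,b]\,\omega_y=e_b\,[a,b][a',b].
\end{align*}
The connection $[y,b]$ travels to the right, substitutes $b$ for $y$, and disappears. The general case is no different.
\end{motivation}

\begin{lemma}\label{lem:unary}
If $p$ is standard and $g$ is a unary generator for which $gp$ is defined, then $gp$ is standard.
\end{lemma}

\begin{proof}
Write $p=E\Gamma\Omega\Theta$, with the fresh wires chosen outside both boxes of $g$. If $g$ is a name change, then by Lemma \ref{lem:rules}(1) it just renames the wires of $Y$ in \eqref{standard}. Every split is a connection followed by a name change. So there are four cases left, and in each of them $g$ commutes with $E$.
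\begin{enumerate}
\item If $g=\omega_y$, it also commutes with $\Gamma$ and becomes a factor of $\Omega$.

\item If $g=\cp zy$ with $y\in Y^\out$, put $\cp y{sy}$ first in $\Gamma$. By \eqref{copy}, $g$ becomes a new factor $\cp z{sy}$ of $\Gamma$.

\item If $g=[y,b]$ with $y,b\in Y^\inp$, move it to the right through $\Gamma$. By \eqref{subst} it changes each factor $[a,y]$ to $[a,b]$. It commutes with every other factor by Lemma \ref{lem:conn}, since $y$ and $b$ are not demands in $\Gamma$. It then cancels $\omega_y$ by \eqref{cancel}. The result is \eqref{standard} for the diagram in which $y$ is deleted and $b$ supplies whatever $y$ supplied.

\item If $g=\lambda_{y,z}$, let $b=sz$ and put $\cp zb$ first in $\Gamma$. By definition $\lambda_{y,z}\cp zb=[y,b]$. Move this connection through the remaining factors exactly as in (3).\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:other}
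The units, $\epsilon$, and the $\delta_d$ are standard. Standard elements are closed under $\theta(-,-)$ and under permutations of the input boxes.
\end{lemma}

\begin{proof}
We have $N(\epsilon)=\epsilon$. For a unit or a $1$-delay node, $s$ consists of bijections $Y^\out\to B^\out$ and $B^\inp\to Y^\inp$. By commutation, $E\Gamma\Omega$ is then the product of the words $e_{sz}\cp z{sz}$ and $[a,sa]\,\omega_{sa}$. By \eqref{renout} and \eqref{renin} this product undoes the name change in $\Theta$. Hence $N(1)=1$ and $N(\delta_d)=\delta_d$.

For $\theta$, Lemmas \ref{lem:rules}(4) and \ref{lem:unary} reduce us to disjoint output boxes. Choose the fresh wires to be disjoint as well. Then
\[
E\Gamma\Omega\Theta\otimes E'\Gamma'\Omega'\Theta'=(EE')(\Gamma\Gamma')(\Omega\Omega')(\Theta\otimes\Theta'),
\]
which has the form \eqref{standard} once the delay nodes in $\Theta\otimes\Theta'$ are moved to the right. Finally, a permutation of the input boxes only reorders the factors of $\Theta$.
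\end{proof}

\begin{theorem}[Yau]\label{thm:wd}
The map $\sP\to\WD$ is an isomorphism of operads. In particular:
\begin{enumerate}
\item each wiring diagram is the composite of a simplex;
\item two simplices with the same composite are equal or are linked by finitely many elementary equivalences.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:standard} gives (1). By the operad axioms, every element of $\sP$ is built from the units, $\epsilon$, and the $\delta_d$ by applying unary generators, $2$-cells, and permutations. So every $p\in\sP$ is standard by Lemmas \ref{lem:unary} and \ref{lem:other}. If $p=N(\psi)$, then $\psi=|p|$ by Proposition \ref{prop:standard}. Thus $p=N(|p|)$ is determined by $|p|$.
\end{proof}

We turn to the two suboperads.

\begin{theorem}[Yau]\label{thm:variants}\leavevmode
\begin{enumerate}
\item $\WD_\bullet$ is presented by the seven generators other than $\delta_d$ and the $28$ relations.
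\item $\WD_0$ is presented by $\epsilon,\tau,\theta,\lambda$ and the eight relations that involve only these, namely 1--3, 7--10, and 14.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), omit $\delta_d$ from the proof above; no step introduces a delay node.

For (2), the eight relations give Lemma \ref{lem:rules} with $1$-loops as the only letters. For a strict $\psi$ the map $s$ is bijective, and we replace \eqref{standard} by
\[
N_0(\psi)=\tau\cdot\prod_{a\in B^\inp,\ sa\in B^\out}\lambda_{a,sa}\cdot\Theta ,
\]
where $\tau$ renames each remaining input $a$ as $sa$ and each remaining output $b$ as $s^{-1}b$. Its composite is $\psi$, and it is independent of choices by Lemma \ref{lem:rules}. The elements $N_0(\psi)$ are exactly those of the form $\tau\Lambda\Theta$ with $\Lambda$ a word in $1$-loops. They include $\epsilon$ and the units. They are closed under name changes and $1$-loops by relations 1 and 3, and under $2$-cells and permutations by Lemma \ref{lem:rules}(3),(4). Conclude as in Theorem \ref{thm:wd}.
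\end{proof}

\begin{remark}
Yau also shows that each diagram has a \emph{stratified} presentation, and this can be read off from \eqref{standard}. If $n=r=0$, then $N(\psi)=\Omega\epsilon$ is already stratified. Otherwise commute the $1$-loops to the left, followed by the $1$-wasted wires that meet no in-split, and commute the out-splits to the right. Each other $\omega_y$ combines with one in-split into a name change by \eqref{renin}. Move all name changes to the front by relations 1--6. The generators now occur in his order: a name change, $1$-loops, $1$-wasted wires, in-splits, out-splits, $2$-cells, $1$-delay nodes. For $N_0(\psi)$ only the name changes need to move.
\end{remark}

\subsection*{Summary of Section \ref{sec:pres}}
Standard elements are closed under the generators, so $N$ is inverse to $\sP\to\WD$. The normal and strict cases follow the same pattern.

\section{Finite Presentation for Undirected Wiring Diagrams}\label{sec:uwd}

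In this section cables take over the role of supply wires.

\begin{definition}
A box is now a finite set of wires without directions. An \emph{undirected wiring diagram} consists of a finite set $C$ of \emph{cables} with values in $S$, taken up to bijection, and a map $s\colon Y\amalg\coprod_iX_i\to C$. A composite $\varphi\circ_i\psi$ has the cables of both diagrams, with $s_\varphi(x)$ and $s_\psi(x)$ identified for all $x\in X_i$. These diagrams form the operad $\UWD$ \cite{spivak13}.
\end{definition}

\begin{definition}
The six generators are $\epsilon$, $\tau$, $\theta$, and the following.
\begin{itemize}
\item The \emph{loop} $\lambda_{a,b}=\lambda_{b,a}$ removes $a$ and $b$ and puts them on one cable.
\item The \emph{split} $\sigma^{c\to ab}$ replaces $c$ by $a$ and $b$, with all three on one cable.
\item The \emph{$1$-output wire} $\bar\omega_y$ has no input boxes, output box $\{y\}$, and one cable.
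\end{itemize}
Put $\omega_y=1\otimes\bar\omega_y$. The $17$ relations of \cite[Section 8.2]{yau} comprise the twelve relations in the first three groups of Definition \ref{def:rel} with $\lambda$ and $\sigma$ as the letters, the relation $\tau_{x\to y}\bar\omega_x=\bar\omega_y$, the relation \eqref{R2}, and
\begin{align}
\lambda_{y,t}\,\sigma^{b\to tb}\,\omega_y&=1,\tag{U1}\label{U1}\\
\lambda_{y,b}\,\sigma^{b\to yb}&=\lambda_{y,b}\,\omega_y,\tag{U2}\label{U2}\\
\lambda_{a,b}\,\sigma^{a\to za}&=\lambda_{a,b}\,\sigma^{b\to zb}.\tag{U3}\label{U3}
\end{align}
\end{definition}

We calculate in the operad presented by these data. Lemma \ref{lem:rules} holds for $\lambda$ and $\sigma$. Since $\omega_yp=p\otimes\bar\omega_y$, its part (3) and the relation $\tau_{x\to y}\bar\omega_x=\bar\omega_y$ extend it to $\omega_y$ as a third letter. As before, put
\[
\cp zb=\sigma^{b\to zb},\qquad [a,b]=\lambda_{a,t}\cp tb,\qquad e_b=\lambda_{y,b}\,\omega_y\qquad(t,y\text{ fresh}).
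\]

\begin{lemma}\label{lem:uconn}
Lemma \ref{lem:conn} holds for undirected connections. In addition,
\begin{align}
[y,b]\cp zy&=\cp zb[y,b],\label{usubst}\\
\lambda_{y,z}\cp yb\cp zb&=1.\label{ucycle}
\end{align}
\end{lemma}

\begin{proof}
After one commutation, \eqref{U1} is \eqref{R4}. So the commutation of connections, \eqref{copy}, \eqref{cancel}, and \eqref{renout} keep their proofs. By \eqref{U3} and \eqref{copy},
\[
[y,b]\cp zy=\lambda_{y,t}\cp zy\cp tb=\lambda_{y,t}\cp zt\cp tb=\lambda_{y,t}\cp zb\cp tb=\cp zb[y,b].
\]
This is \eqref{usubst}, and applying $\lambda_{a,z}$ to it gives \eqref{subst}. For \eqref{renin}, rename the wire added by $\omega_y$, and then use \eqref{U3} and \eqref{renout}:
\[
[a,y]\,\omega_y=\lambda_{a,t}\,\sigma^{t\to yt}\,\omega_t=\lambda_{a,t}\,\sigma^{a\to ya}\,\omega_t=e_a\cp ya=\tau_{a\to y}.
\]
Finally, \eqref{copy}, \eqref{U2}, and \eqref{R4} give
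$\lambda_{y,z}\cp yb\cp zb=\lambda_{y,z}\cp yz\cp zb=\lambda_{y,z}\,\omega_y\cp zb=1$.
\end{proof}

\begin{theorem}[Yau]\label{thm:uwd}
The operad $\UWD$ is presented by the $6$ generators and $17$ relations above.
\end{theorem}

\begin{proof}
Given $\psi$, form $\Theta$ and $B$ as in Definition \ref{def:standard}, with no delay nodes. Give the cables fresh names, and put
\[
N(\psi)=\prod_{c\in C}e_c\cdot\prod_{z\in Y}\cp z{sz}\prod_{a\in B}[a,sa]\cdot\prod_{c\in C}\omega_c\cdot\Theta .
\]
This word creates each cable $c$ together with a wire named $c$, attaches the wires of $B$ and $Y$ to their cables, and removes the wires $c$. So $|N(\psi)|=\psi$. Independence of choices follows as in Proposition \ref{prop:standard}. It remains to show that every element is standard.

We have $N(\epsilon)=\epsilon$ and $N(\bar\omega_z)=e_c\cp zc\,\bar\omega_c=\bar\omega_z$. For a unit, the word in front of $\Theta$ regroups into the words $e_c\cp zc[a,c]\,\omega_c=\tau_{c\to z}\tau_{a\to c}$, so $N(1)=1$. Closure under name changes, splits, $2$-cells, and permutations is proved exactly as in Lemmas \ref{lem:unary} and \ref{lem:other}.

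Now apply a loop $\lambda_{y,z}$ to $N(\psi)$, and let $c=sy$ and $b=sz$. Put $\cp yc\cp zb$ first among the connections. If $b=c$, the loop cancels these two factors by \eqref{ucycle}. If $b\ne c$, bring $\lambda_{y,z}$ and $e_c$ next to them. By \eqref{renout},
\[
\lambda_{y,z}\,e_c\cp yc\cp zb=\lambda_{y,z}\,\tau_{c\to y}\cp zb=\lambda_{c,z}\cp zb=[c,b].
\]
Move $[c,b]$ to the right. By Lemma \ref{lem:uconn} it substitutes $b$ for $c$ in the remaining connections and then cancels $\omega_c$. In both cases the result is standard, and we conclude as in Theorem \ref{thm:wd}.
\end{proof}

\begin{remark}
An algebra over an operad is an operad map into an endomorphism operad. So an algebra over any of the four operads amounts to structure maps for the generators that satisfy the relations, with identity name changes acting as identities. These are the presentation theorems for algebras in \cite[Chapters 6 and 11]{yau}.
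\end{remark}

\subsection*{Summary of Section \ref{sec:uwd}}
The standard presentation carries over to $\UWD$, where a loop merges two cables by substituting one for the other.

\end{document}
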